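\documentclass[reqno]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Inner interpolants and matrix quadrature]{Inner interpolants of
small degree and quadrature on real curves: the case of matrix data}
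\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every solvable $N\times N$ matrix Nevanlinna-Pick problem
with $n$ nodes, on a finite bordered Riemann surface with first Betti
number $g$, has an inner solution of degree at most $N(n+g)$. This is
the matrix analogue of the theorems of Ahlfors and Garabedian; a count
of linear constraints gives only a bound quadratic in $N$. Our bound is
attained on every finitely connected planar domain, for all $N$ and
$n$. The proof rests on a theorem of Markov-Kre\u{\i}n type for matrix
measures on real curves of arbitrary genus. The same theorem gives
Gaussian quadrature rules and finite-dimensional dilations whose size is
linear in $N$.
\end{abstract}

\maketitle

\section{Introduction} \label{S:intro}

A basic feature of Nevanlinna-Pick interpolation on the unit disk
${\mathbb D}$ is that a problem which has a solution at all has one of a
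very simple kind. For matrix data the statement is as follows (see
e.g.~\cite{BGR}).

\begin{theorem} \label{T:disk}
Given distinct points $z_1,\dots,z_n$ of ${\mathbb D}$ and $N\times N$
matrices $A_1,\dots,A_n$, the following are equivalent:
\begin{enumerate}
\item There is a holomorphic function $S$ on ${\mathbb D}$ with
$\|S(z)\|\le 1$ and $S(z_j)=A_j$ for each $j$.
\item The block matrix $\left[(I-A_iA_j^*)/(1-z_i\overline{z_j})\right]$
is positive semidefinite.
\item There is a rational inner function $S$ with $S(z_j)=A_j$ for each
$j$ such that $\det S$ has at most $Nn$ zeros in ${\mathbb D}$.
\end{enumerate}
\end{theorem}

We are concerned here with condition (3) over a multiply connected
domain. Let $\cR$ be the interior of a compact bordered Riemann surface
of genus $p$ with $k\ge1$ boundary curves, and let
$$
g=2p+k-1
$$
be its first Betti number. For a planar domain bounded by Jordan curves,
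$g$ is the number of holes. We write $\cS^N(\cR)$ for the class of
holomorphic functions on $\cR$ whose values are contractive $N\times N$
matrices. We call $S\in\cS^N(\cR)$ {\em inner} if it continues
holomorphically across $\partial\cR$ and is unitary there, and we let
$\deg S$ be the number of zeros of $\det S$ in $\cR$. Interpolation nodes
with their multiplicities are recorded by an effective divisor
$D=\sum n_jz_j$ on $\cR$, of degree $n=\sum n_j\ge1$. We write
$S\equiv S_0 \bmod D$ if $S-S_0$ vanishes to order at least $n_j$ at each
$z_j$.

The problem is to determine the least integer $d_{\cR}(N,n)$ with the
following property: {\em for each $D$ of degree $n$ and each
$S_0\in\cS^N(\cR)$ there is an inner $S\equiv S_0\bmod D$ with
$\deg S\le d_{\cR}(N,n)$.} Theorem \ref{T:disk} corresponds to the value
$d_{\mathbb D}(N,n)=Nn$. In the scalar case the estimate
\begin{equation} \label{scalar}
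d_{\cR}(1,n)\le n+g
\end{equation}
goes back to Garabedian \cite{Garabedian} for planar domains and to
Ahlfors \cite{Ahlfors} for general $\cR$ and $n=1$. For later work we
refer to \cite{Heins, Abrahamse, FK, Crouzeix}.

For $N>1$ there is a substitute for condition (2) over a planar domain,
involving a family of Pick matrices \cite{Ball79, BBtH}. Much less is
known about condition (3). After a Cayley transform, a solution becomes a
positive matrix measure on $\partial\cR$ subject to finitely many linear
constraints. Inner solutions correspond to measures with finite support,
and the degree is the sum of the ranks of the masses. Ball and
Guerra Huam\'an \cite{BG} showed that an extreme point of such a set of
measures has at most $N^2$ atoms for each scalar constraint. The matrix
Richter-Tchakaloff theorem of M\"adler and Schm\"udgen \cite{MS} and the
matrix Carath\'eodory theorem of Hartz and Lupini \cite{HL} give the same
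count with masses of rank one. This leads to
\begin{equation} \label{quadratic}
d_{\cR}(N,n)\le N^2(2n+g-1),
\end{equation}
and we know of no better general bound in the literature. Our main result
replaces \eqref{quadratic} by the exact analogue of \eqref{scalar}.

\begin{theorem} \label{T:main}
Let $\cR$, $g$ and $k$ be as above and let $N\ge1$.
\begin{enumerate}
\item $d_{\cR}(N,n)\le N(n+g)$ for every $n\ge1$. Moreover, if
$\sup_{\cR}\|S_0\|<1$, then an inner interpolant of degree at most
$N(n+g)$ can be found which takes a prescribed unitary value at a
prescribed point of $\partial\cR$.
\item $d_{\cR}(N,n)\ge N(n+k-1)$ for every $n\ge1$. In particular, for a
planar domain with $g$ holes,
$$
d_{\cR}(N,n)=N(n+g)\quad\text{for all } N \text{ and } n.
$$
\item For every $\cR$ we have $d_{\cR}(N,n)\ge N(n+g-1)$ for infinitely
many $n$.
\end{enumerate}
\end{theorem}

The upper bound comes from a theorem on matrix measures over an arbitrary
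real curve (Theorem \ref{T:quadrature} below), which also answers the
parallel question for quadrature. For scalar measures, rules of Gaussian
type on algebraic curves are studied in \cite{RS, dDK, BBS, RT}. For
matrix measures on the line they are classical, and recent refinements
can be found in \cite{ZZ}. For a matrix measure on a general curve, the
bounds of \cite{MS, HL} are again quadratic in $N$. We show that on a
smooth compact curve of degree $e$, moments of degree at most $2d$ can
always be matched with $N(de+1)$ masses of rank one, whatever the genus.
No bound linear in $N$ holds in two dimensions.

The paper has three further sections. Section \ref{S:prelim} collects
what we need about real curves and subbundles, and counts the zeros of a
nonnegative form on a subbundle. Section \ref{S:quad} proves the theorem
on matrix measures. Section \ref{S:appl} gives the two applications,
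first to interpolation and then to quadrature and dilation.

\section{Preliminaries} \label{S:prelim}

\subsection{Real curves and matrix measures} \label{S:curves}

Let $X$ be a compact connected Riemann surface with an anticonformal
involution $\tau$. Its fixed-point set $X_{\R}$ is a disjoint union of
analytic circles. For a matrix function $h$ we set
$$
h^\sharp(z)=h(\tau z)^*.
$$
This function is meromorphic whenever $h$ is. At each $x\in X_{\R}$ there
is a {\em real coordinate}, that is, a local coordinate $t$ with
$t(x)=0$ and $t^\sharp=t$.

We fix a nonempty set $K\subset X_{\R}$ which is a finite disjoint union
of circles and nondegenerate closed arcs. For $x\in K$ we put
$$
\epsilon(x)=\begin{cases}
1 & \text{if $x$ is an endpoint of one of the arcs},\\
2 & \text{otherwise.}\end{cases}
$$
We also fix an effective divisor $\Delta$ with $\tau\Delta=\Delta$ whose
support is disjoint from $K$. The space $\cL(\Delta)$ of meromorphic
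functions with poles bounded by $\Delta$ is finite-dimensional, contains
the constants, and is invariant under $f\mapsto f^\sharp$.

By a {\em measure} we mean a Borel measure on $K$ whose values are
positive semidefinite $N\times N$ matrices. Two measures are {\em
equivalent}, written $\mu\sim\nu$, if
$$
\int_K f\,d\mu=\int_K f\,d\nu\quad\text{for all } f\in\cL(\Delta).
$$
The {\em total rank} of a finitely supported measure $\mu$ is
$\sum_x\rank\mu(\{x\})$. The unit point mass at $x$ is denoted by
$\delta_x$.

Let $\cH$ be the real vector space of $N\times N$ matrices $Q$ over
$\cL(\Delta)$ with $Q^\sharp=Q$. Each measure defines a linear functional
on $\cH$ by
$$
\ell_\mu(Q)=\int_K\tr\,(Q\,d\mu).
$$
Every matrix over $\cL(\Delta)$ lies in $\cH+i\cH$. Hence $\mu\sim\nu$ if
and only if $\ell_\mu=\ell_\nu$.

\subsection{Subbundles} \label{S:bundles}

A {\em subbundle} will always be a holomorphic subbundle $E$ of the
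trivial bundle $X\times\C^N$. Its fibers $E_z$ are thus subspaces of
$\C^N$. We use the following standard facts about holomorphic vector
bundles on $X$.
\begin{enumerate}
\item[(a)] The degree of a bundle $G$ is the degree of the line bundle
$\det G$. One has $\deg(E/E')=\deg E-\deg E'$, and a trivial bundle has
degree $0$. A nonzero holomorphic section of a line bundle of degree $m$
has exactly $m$ zeros.
\item[(b)] For a holomorphic bundle map defined on $E$, there is a
subbundle $E'\subset E$ whose fiber lies in the kernel at every point,
and equals the kernel at all but finitely many points.
\item[(c)] To each bundle $G$ there corresponds a holomorphic bundle
$G^\tau$ whose fiber at $z$ is the complex conjugate of $G_{\tau z}$. Its
local sections are the maps $z\mapsto\overline{s(\tau z)}$, where $s$ is
a local section of $G$. Reflecting a meromorphic section of $\det G$
shows that $\deg G^\tau=\deg G$.
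\end{enumerate}

Write a measure as $d\mu=\rho\,d\sigma$ with $\sigma=\tr\mu$. We say that
$\mu$ is {\em carried by} $E$ if $\Ran\rho(x)\subset E_x$ for
$\sigma$-almost every $x$. The measures carried by $E$ form a convex
cone.

\subsection{Zeros of a nonnegative form} \label{S:zeros}

For $Q\in\cH$ and $x\in K$, the formula $(u,v)\mapsto v^*Q(x)u$ defines a
Hermitian form on $E_x$. We denote this form by $Q|_{E_x}$ and its null
space by $\ker Q|_{E_x}$.

\begin{lemma} \label{L:zeros}
Let $E$ be a subbundle and let $Q\in\cH$. Suppose that $Q|_{E_x}\ge0$ for
all $x\in K$, and that $Q|_{E_x}\ne0$ for some $x\in K$. Then there is a
subbundle $E'\subset E$ of smaller rank such that
$E'_x\subset\ker Q|_{E_x}$ for all $x\in K$, and such that the numbers
$$
c(x)=\dim\ker Q|_{E_x}-\rank E'
$$
satisfy
\begin{equation} \label{count}
\sum_{x\in K}\epsilon(x)\,c(x)\le
(\rank E-\rank E')\deg\Delta-2(\deg E-\deg E').
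\end{equation}
In particular $c(x)=0$ for all but finitely many $x$.
\end{lemma}

\begin{proof}
The pairing $v^*Q(z)u$, with $u\in E_z$ and $v\in E_{\tau z}$, defines a
nonzero holomorphic bundle map
$$
E\to(E^\tau)^*\otimes\cO(\Delta).
$$
Let $E'$ be the subbundle given by (b). It has smaller rank than $E$, and
the pairing vanishes for $u\in E'_z$. Since
$\overline{v^*Q(z)u}=u^*Q(\tau z)v$, the pairing also vanishes for
$v\in E'_{\tau z}$. Put $G=E/E'$ and $r=\rank G$. We obtain an induced
map
$$
G\to(G^\tau)^*\otimes\cO(\Delta)
$$
between bundles of rank $r$, which is injective off a finite set. Its
determinant is therefore a nonzero holomorphic section of a line bundle.
By (a) and (c) this line bundle has degree $r\deg\Delta-2\deg G$, which
is the right-hand side of \eqref{count}. It remains to show that the
determinant vanishes to order at least $\epsilon(x)c(x)$ at each
$x\in K$.

Choose a real coordinate $t$ at $x$ and a holomorphic frame for $G$ near
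$x$. The induced map is then given by a holomorphic matrix $q(t)$. This
matrix is Hermitian for real $t$, it is positive semidefinite at the
points of $K$, and $\dim\ker q(0)=c(x)$. After a constant change of frame
we have
$$
q=\begin{bmatrix}q_{11}&q_{12}\\q_{21}&q_{22}\end{bmatrix},\qquad
q(0)=\begin{bmatrix}0&0\\0&q_{22}(0)\end{bmatrix},\qquad q_{22}(0)>0,
$$
with $q_{11}$ of size $c(x)$. The Schur complement
$s=q_{11}-q_{12}q_{22}^{-1}q_{21}$ is holomorphic near $0$, it vanishes
at $0$, and it is positive semidefinite at nearby points of $K$. If $x$
is not an endpoint, then $s(t)\ge0$ for small real $t$ of both signs, and
so $s'(0)=0$. In either case $s(t)=O(t^{\epsilon(x)})$. The claim follows
from $\det q=\det q_{22}\cdot\det s$.
\end{proof}

We shall also need to split a point mass along a subspace.

\begin{lemma} \label{L:split}
Let $M'\subset M\subset\C^N$ be subspaces with $\dim M-\dim M'=c$, and
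let $W\ge0$ have range in $M$. Then $W=W'+W''$, where $W'\ge0$,
$W''\ge0$, $\Ran W'\subset M'$ and $\rank W''\le c$.
\end{lemma}

\begin{proof}
Put $T=W^{1/2}$. As $T$ maps into $M$, the subspace $\{u:Tu\in M'\}$ has
codimension at most $c$ in $\C^N$. Let $P$ be the orthogonal projection
onto this subspace, and take $W'=TPT$ and $W''=T(I-P)T$.
\end{proof}

\section{Canonical representations for matrix measures on a real curve}
\label{S:quad}

We keep the data $(X,\tau,K,\Delta)$ of Section \ref{S:curves} and fix a
point $x_0\in K$. Let us say that a measure $\mu$ {\em avoids} $x_0$ if no
measure equivalent to $\mu$ has an atom at $x_0$. Adding back the
difference shows that
\begin{equation} \label{hereditary}
\text{if $\mu$ avoids $x_0$ and $0\le\mu'\le\mu$, then $\mu'$ avoids
$x_0$.}
\end{equation}

\begin{theorem} \label{T:quadrature}
Let $\mu$ be a positive $N\times N$ matrix measure on $K$.
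\begin{enumerate}
\item If $\mu$ avoids $x_0$ and is carried by a subbundle $E$, then $\mu$
has finite support and
\begin{equation} \label{bundlebound}
\sum_{x\in K}\epsilon(x)\rank\mu(\{x\})\le
\rank E\cdot\deg\Delta-2\deg E.
\end{equation}
\item In general there is a finitely supported measure $\nu\sim\mu$ with
$\nu(\{x_0\})\ge\mu(\{x_0\})$ and
\begin{equation} \label{index}
\sum_{x\ne x_0}\epsilon(x)\rank\nu(\{x\})\le N\deg\Delta.
\end{equation}
In particular, if $K$ has no endpoints, then $\nu$ has total rank at most
$N(\frac12\deg\Delta+1)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)]
We use induction on $\rank E$. If $E=0$ then $\mu=0$, so suppose that
$\rank E\ge1$.

\smallskip
\textbf{Step 1: A supporting form.} Consider the convex cone
$$
\cC_E=\{\ell_\nu:\nu\text{ is a measure carried by }E\}
$$
in the dual of $\cH$. We claim that $\ell_\mu$ is not in the relative
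interior of $\cC_E$. Take a nonzero $v\in E_{x_0}$ and put
$\nu_0=vv^*\delta_{x_0}$. If $\ell_\mu$ were in the relative interior,
then for small $\eta>0$ we would have $\ell_\mu-\eta\ell_{\nu_0}=\ell_\nu$
for some measure $\nu$. Then $\nu+\eta\nu_0$ would be equivalent to $\mu$
and would have an atom at $x_0$, contrary to hypothesis.

A convex set has a nontrivial supporting hyperplane at each of its points
outside the relative interior \cite[Theorem 11.6]{Rockafellar}. As
$\cC_E$ is a cone, we obtain $Q\in\cH$ such that $\ell(Q)\ge0$ for all
$\ell\in\cC_E$, with strict inequality for some $\ell$, and such that
$\ell_\mu(Q)=0$. Testing on the measures $vv^*\delta_x$ with $v\in E_x$
shows that $Q|_{E_x}\ge0$ for all $x\in K$. These forms are not all zero,
since otherwise $\ell(Q)$ would vanish for every $\ell\in\cC_E$. Thus
Lemma \ref{L:zeros} applies, and it provides a subbundle $E'$ and numbers
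$c(x)$.

\smallskip
\textbf{Step 2: Passing to $E'$.} Write $d\mu=\rho\,d\sigma$ as in
Section \ref{S:bundles}. The function $\tr(Q\rho)$ is nonnegative almost
everywhere and its integral is zero. Therefore
\begin{equation} \label{inkernel}
\Ran\rho(x)\subset\ker Q|_{E_x}\quad\text{for $\sigma$-almost every }x.
\end{equation}
Let $Z$ be the finite set on which $c(x)>0$. Off $Z$, the null space in
\eqref{inkernel} is $E'_x$. For $x\in Z$ it contains $E'_x$ with
codimension $c(x)$, and it contains the range of $\mu(\{x\})$. By Lemma
\ref{L:split} we can write
$$
\mu(\{x\})=W'_x+W''_x,\qquad \Ran W'_x\subset E'_x,\qquad
\rank W''_x\le c(x)\qquad(x\in Z),
$$
with both summands positive semidefinite. It follows that
$$
\mu'=\mu-\sum_{x\in Z}W''_x\,\delta_x
$$
is a measure carried by $E'$. It avoids $x_0$ by \eqref{hereditary}.

\smallskip
\textbf{Step 3: The count.} By the induction hypothesis, $\mu'$ has
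finite support and
$$
\sum_x\epsilon(x)\rank\mu'(\{x\})\le\rank E'\cdot\deg\Delta-2\deg E'.
$$
Also $\rank\mu(\{x\})\le\rank\mu'(\{x\})+c(x)$ for each $x$. Adding
\eqref{count} to the last display gives \eqref{bundlebound}.
\end{proof}

\begin{proof}[Proof of (2)]
Consider the measures $\nu\sim\mu$ with
$\nu\ge\mu(\{x_0\})\delta_{x_0}$. They all have the same total mass,
because $1\in\cL(\Delta)$, and so they form a nonempty weak-$*$ compact
set. The function $\nu\mapsto\tr\nu(\{x_0\})$ is upper semicontinuous on
this set. Let $\nu$ maximize it, and put
$$
\nu'=\nu-\nu(\{x_0\})\delta_{x_0}.
$$
If a measure $\nu''\sim\nu'$ had an atom at $x_0$, then
$\nu''+\nu(\{x_0\})\delta_{x_0}$ would contradict maximality. So $\nu'$
avoids $x_0$. Part (1), applied to $\nu'$ with $E=X\times\C^N$, gives
\eqref{index}. The last assertion follows because the mass at $x_0$ has
rank at most $N$.
\end{proof}

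\begin{remark} \label{R:history}
{\em For $N=1$ the argument is a familiar one: remove as much mass as
possible at one point, and count the zeros of a supporting function. On
an interval this is the construction of the canonical representations of
Markov and Kre\u{\i}n \cite{KN}, and counts of this kind on algebraic
curves appear in \cite{RS, dDK}. For $N>1$ the determinant of a
supporting form may vanish identically, and then a single form does not
confine the support to a finite set. Passing repeatedly to the null space
of a supporting form is the facial reduction of Borwein and Wolkowicz
\cite{BW}. For matrix moment problems it underlies the core set of
M\"adler and Schm\"udgen \cite{MS}. What is added here is that on a curve
these null spaces fit together, up to finitely many points, into a flag
of subbundles. The degrees of the successive quotients are not controlled
individually, but their sum is zero.}
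\end{remark}

\section{Applications} \label{S:appl}

\subsection{Interpolation on a bordered Riemann surface} \label{S:pick}

Let $\cR$ and $D=\sum n_jz_j$ be as in the Introduction. We take $X$ to
be the double of $\cR$. Thus $X$ has genus $g$, it is the disjoint union
of $\cR$, $\partial\cR$ and $\tau\cR$, and $X_{\R}=\partial\cR$. We take
$K=\partial\cR$, oriented as the boundary of $\cR$. The translation of
interpolation problems into moment problems on $\partial\cR$ is in the
spirit of \cite{Heins, DM, BG}. We give the details because we must keep
track of degrees.

Let $G$ be the Green function of $\cR$ with pole at $z_1$, and put
$\omega_0=\frac{i}{\pi}\partial G$. By reflection, $\omega_0$ is a
meromorphic differential on $X$. Its only poles are simple ones at $z_1$
and $\tau z_1$, with residues $\frac1{2\pi i}$ and $-\frac1{2\pi i}$. On
$\partial\cR$ it is the harmonic measure for $z_1$, and it is strictly
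positive there by Hopf's lemma. Hence
$$
\Delta=\dv\omega_0+D+\tau D
$$
is an effective $\tau$-invariant divisor with support off $\partial\cR$,
and
\begin{equation} \label{degDelta}
\deg\Delta=2(n+g-1).
\end{equation}
The map $f\mapsto f\omega_0$ identifies $\cL(\Delta)$ with the space of
meromorphic differentials whose poles are bounded by $D+\tau D$. At
$x\in\partial\cR$ we use the real coordinate $t_x$ with $dt_x=\omega_0$.
Near $x$ the surface $\cR$ is given by $\im t_x>0$.

For a holomorphic $N\times N$ matrix function $F$ on $\cR$ and for
$f\in\cL(\Delta)$, we define
\begin{equation} \label{Lambda}
\Lambda_F(f)=\pi i\Big(\sum_j\Res_{z_j}(Ff\omega_0)
-\sum_j\Res_{\tau z_j}(F^\sharp f\omega_0)\Big).
\end{equation}
This depends only on $F$ modulo $D$, and $\Lambda_F(1)=\re F(z_1)$. We
say that a measure $\mu$ {\em represents} $F$ if
$\int f\,d\mu=\Lambda_F(f)$ for all $f\in\cL(\Delta)$.

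\begin{lemma} \label{L:represent}
Let $F_0$ be holomorphic on $\cR$ with $\re F_0\ge0$. Then some measure
$\mu$ represents $F_0$. If $\re F_0\ge cI$ with $c>0$, and if
$x_0\in\partial\cR$, then $\mu$ can be chosen with $\mu(\{x_0\})$
positive definite.
\end{lemma}

\begin{proof}
If $F$ is bounded, then Cauchy's theorem on $\cR$ and on $\tau\cR$ gives
$$
\Lambda_F(f)=\int_{\partial\cR}f\,(\re F)\,\omega_0,
$$
where $F$ is given its nontangential boundary values. For $\eta>0$ the
function
$$
F_\eta=\eta^{-1}\big(I-(I+\eta F_0)^{-1}\big)
$$
is bounded and has nonnegative real part. As $\eta\to0$ it tends to $F_0$
locally uniformly. The measures $(\re F_\eta)\omega_0$ have total masses
$\re F_\eta(z_1)$, which stay bounded. Any weak-$*$ cluster point of
these measures represents $F_0$.

For the second assertion, let $\mu_1$ represent $F_0-cI$. By
finite-dimensionality there is an $h=h^\sharp$ in $\cL(\Delta)$ with
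$\int_{\partial\cR}fh\,\omega_0=f(x_0)$ for all $f\in\cL(\Delta)$. For
small $\eta>0$ the measure
$$
\mu_1+c\big((1-\eta h)\,\omega_0+\eta\,\delta_{x_0}\big)I
$$
is positive and represents $F_0$.
\end{proof}

We call a meromorphic $N\times N$ matrix function $F$ on $X$ {\em
lossless} if $F^\sharp=-F$ and if $F$ is holomorphic on $\cR$ with
$\re F\ge0$ there.

\begin{lemma} \label{L:lossless}
Let $F$ be lossless.
\begin{enumerate}
\item The poles of $F$ are simple and lie on $\partial\cR$. The principal
part at a pole $x$ is $\frac{i}{\pi}W_x/t_x$ with $W_x\ge0$.
\item The measure $\nu_F=\sum_xW_x\delta_x$ represents $F$.
\item The function $S=(F-I)(F+I)^{-1}$ is inner, and $S(x)=I$ whenever
$W_x$ is invertible. The winding number of $\det S$ along a boundary
curve $\Gamma$ equals $\sum_{x\in\Gamma}\rank W_x$. In particular,
$\deg S$ is the total rank of $\nu_F$.
\end{enumerate}
\end{lemma}

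\begin{proof}
By symmetry $F$ has no poles in $\tau\cR$. Let $x\in\partial\cR$ and
$v\in\C^N$. The function $v^*Fv$ has nonnegative real part where
$\im t_x>0$. So it has at worst a simple pole at $x$, and its residue in
the coordinate $t_x$ lies in $i[0,\infty)$. Polarization gives (1).

We have $\Res_x(Ff\omega_0)=\frac i\pi f(x)W_x$, and $F=-F^\sharp$ near
each $\tau z_j$. Hence the residue theorem for $Ff\omega_0$ on $X$ reads
\begin{equation} \label{residue}
\frac{1}{\pi i}\Lambda_F(f)+\frac i\pi\sum_xf(x)W_x=0.
\end{equation}
This is (2).

The function $S=I-2(F+I)^{-1}$ is meromorphic on $X$ and contractive on
$\cR$, so it has no poles on $\cR\cup\partial\cR$. On $\partial\cR$, away
from the poles of $F$, we have $F=iA$ with $A$ Hermitian. Thus $S$ is
unitary there, and by continuity it is unitary on all of $\partial\cR$.
If $W_x$ is invertible then $(F+I)^{-1}\to0$ at $x$, and so $S(x)=I$.

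An eigenvalue $a$ of $A$ corresponds to the eigenvalue
$\exp i(\pi-2\arctan a)$ of $S$. So
$$
\varphi=N\pi-2\tr\arctan A
$$
is a single-valued determination of $\arg\det S$ on $\Gamma$, continuous
away from the poles of $F$. Near a pole $x$ we have
$A=W_x/(\pi t_x)+O(1)$. Hence $\rank W_x$ eigenvalues of $A$ tend to
$\pm\infty$ as $t_x\to0^\pm$, while the others remain bounded. The
bounded eigenvalues have the same limits from both sides, because $S$ is
continuous at $x$. Therefore $\varphi$ jumps by $-2\pi\rank W_x$ at $x$.
A continuous determination of $\arg\det S$ thus increases by
$2\pi\sum_{x\in\Gamma}\rank W_x$ along $\Gamma$. The last assertion
follows from the argument principle.
\end{proof}

For the converse we use Serre duality in the following form (see
e.g.~\cite[Chapter VI]{Miranda}). {\em Let $B$ be an effective divisor on
$X$, and let meromorphic germs $h_a$ be given at the points $a$ of a
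finite set containing the support of $B$. Suppose that
$\sum_a\Res_a(h_a\omega)=0$ for every meromorphic differential $\omega$
with poles bounded by $B$. Then there is a meromorphic function $h$,
holomorphic off the given set, such that for each $a$ the germ $h-h_a$ is
holomorphic and vanishes to order at least $B(a)$.}

\begin{lemma} \label{L:converse}
Let $F_0$ be holomorphic on $\cR$, and suppose that a finitely supported
measure $\nu=\sum W_x\delta_x$ represents $F_0$. Then there is a lossless
$F$ with $F\equiv F_0\bmod D$ and $\nu_F=\nu$.
\end{lemma}

\begin{proof}
We apply the statement above entrywise, with $B=D+\tau D$. As germs we
take $F_0$ at each $z_j$, the function $-F_0^\sharp$ at each $\tau z_j$,
and $\frac i\pi W_x/t_x$ at each atom $x$ of $\nu$. The residue condition
is \eqref{residue} with $F_0$ in place of $F$, and it holds because $\nu$
represents $F_0$. We obtain a meromorphic function $F$ with these local
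data.

The function $-F^\sharp$ has the same local data. So $F+F^\sharp$ is
holomorphic on $X$ and vanishes at $z_1$, whence $F^\sharp=-F$. In
particular $\re F=0$ on $\partial\cR$ away from the atoms. Near an atom
$x$ we have
$$
\re F=\frac{\im t_x}{\pi|t_x|^2}\,W_x+\re H,
$$
where $H$ is holomorphic and $H^\sharp=-H$, so that $\re H\to0$ at $x$.
For each $v\in\C^N$, the harmonic function $v^*(\re F)v$ therefore has
nonnegative lower limit at every point of $\partial\cR$. By the minimum
principle, $\re F\ge0$ on $\cR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(1)]
After multiplying $S_0$ by a unimodular constant, we may assume that $1$
is not an eigenvalue of $S_0(z_1)$. Then $1$ is not an eigenvalue of any
$S_0(z)$. Indeed, if $S_0(z)v=v$ for a unit vector $v$, then
$v^*S_0v\equiv1$ by the maximum principle, and so $S_0(z_1)v=v$. Thus
$$
F_0=(I+S_0)(I-S_0)^{-1}
$$
is holomorphic on $\cR$, and it has nonnegative real part.

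Let $\mu$ represent $F_0$ (Lemma \ref{L:represent}). By Theorem
\ref{T:quadrature}(2) and \eqref{degDelta}, there is a measure
$\nu\sim\mu$ of total rank at most
$$
N(n+g-1)+N=N(n+g).
$$
Lemma \ref{L:converse} gives a lossless $F\equiv F_0\bmod D$ with
$\nu_F=\nu$. By Lemma \ref{L:lossless}, the function
$S=(F-I)(F+I)^{-1}$ is inner of degree at most $N(n+g)$. Clearly
$S\equiv S_0\bmod D$.

Now suppose that $\sup\|S_0\|=r<1$, and let $x_0\in\partial\cR$ and a
unitary $U$ be given. Replacing $S_0$ by $U^*S_0$, we may assume that
$U=I$. We have $\re F_0\ge\frac14(1-r^2)I$, so we can choose $\mu$ with
$\mu(\{x_0\})$ positive definite. Then $\nu(\{x_0\})$ is positive
definite as well, and $S(x_0)=I$ by Lemma \ref{L:lossless}(3).
\end{proof}

For the lower bounds we make one more observation. An inner function $S$
extends meromorphically to $X$ with $S^\sharp=S^{-1}$. If $S(z_1)=0$,
then as in the last proof $I-S$ is invertible on $\cR$, and so
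\begin{equation} \label{cayley}
F=(I+S)(I-S)^{-1}\quad\text{is lossless, and}\quad
\nu_F(\partial\cR)=\re F(z_1)=I.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:main}(2)]
Let $\Gamma_1,\dots,\Gamma_k$ be the boundary curves. Let $u_j$ be the
harmonic function on $\cR$ equal to $1$ on $\Gamma_j$ and to $0$ on the
other curves. Choose distinct nodes $z_1,\dots,z_n$ so close to
$\Gamma_1$ that
\begin{equation} \label{close}
N\sum_{i=1}^n\big(1-u_1(z_i)\big)<1,
\end{equation}
and take $S_0=0$. Let $S$ be any inner function which vanishes at the
nodes, and let $w_j$ be the winding number of $\det S$ along $\Gamma_j$.

The function $-\log|\det S|$ is the sum of the Green functions with poles
at the zeros $a$ of $\det S$, counted with multiplicity. Computing the
flux across $\Gamma_1$ gives $w_1=\sum_au_1(a)$. Each node is a zero of
order at least $N$, so \eqref{close} gives $w_1>Nn-1$. As $w_1$ is an
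integer, $w_1\ge Nn$.

Now let $j\ge2$, and let $F$ be as in \eqref{cayley}. The differential
$i\,\partial u_j$ extends holomorphically to $X$ and is real along
$\partial\cR$. Hence $f_j=i\,\partial u_j/\omega_0$ belongs to
$\cL(\Delta)$, and $\Lambda_F(f_j)=0$ by \eqref{Lambda}. By Hopf's lemma,
$f_j$ is strictly negative on $\Gamma_j$ and strictly positive on the
other boundary curves. Suppose that $v^*\nu_F(\Gamma_j)v=0$. Since
$\int f_j\,d\nu_F=0$, the scalar measure $v^*\nu_Fv$ must then vanish on
all of $\partial\cR$, and \eqref{cayley} gives $v=0$. So
$\nu_F(\Gamma_j)$ is positive definite, and $w_j\ge N$ by Lemma
\ref{L:lossless}(3). We conclude that
$$
\deg S=w_1+\dots+w_k\ge Nn+N(k-1).
$$
For a planar domain $g=k-1$, so this matches the bound in part (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(3)]
Fix $z_1\in\cR$, and let $C$ be the divisor of zeros of $\omega_0$ in
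$\cR$. It has degree $g$. By part (1) there is a scalar inner function
which vanishes on $C+z_1$. Let $b$ be any power of this function whose
degree $m$ exceeds $2g-2$, and let $Z$ be the divisor of zeros of $b$ in
$\cR$. Put
$$
D=Z-C+z_1,\qquad n=\deg D=m+1-g,\qquad S_0=bI.
$$
Then $D\ge z_1$ and $\Delta=Z+\tau Z$. The function
$f=(1-b)(1-b^{-1})$ therefore belongs to $\cL(\Delta)$, and it equals
$|1-b|^2$ on $\partial\cR$. By Lemma \ref{L:lossless}(3), the scalar
lossless function $F_b=(1+b)/(1-b)$ has exactly $m$ poles. These are the
zeros of $f$ on $\partial\cR$.

Let $S\equiv bI\bmod D$ be inner, and let $F$ be as in \eqref{cayley}.
Since $F\equiv F_bI\bmod D$, Lemma \ref{L:lossless}(2) gives
$$
\int f\,d\nu_F=\Big(\int f\,d\nu_{F_b}\Big)I=0.
$$
Hence every pole of $F$ is a pole of $F_b$. Each entry of $F-F_bI$ thus
has at most $m$ poles on $X$, all simple. It also vanishes on $D+\tau D$,
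which has degree $2m+2-2g>m$. So $F=F_bI$. The only inner solution is
therefore $bI$, whose degree is $Nm=N(n+g-1)$. Taking higher powers gives
infinitely many values of $n$.
\end{proof}

Placing all the nodes at one point gives a quantitative form of
Carath\'eodory's approximation theorem for matrix functions on $\cR$.

\begin{corollary} \label{C:approx}
Let $S_0\in\cS^N(\cR)$, and let $G$ be the Green function with pole at
$z_1\in\cR$. For each $n\ge1$ there is an inner function $S$ of degree at
most $N(n+g)$ such that
$$
\|S(z)-S_0(z)\|\le2e^{-nG(z)}\quad\text{for all }z\in\cR.
$$
\end{corollary}

\begin{proof}
Apply Theorem \ref{T:main}(1) with $D=nz_1$. The function
$\log\|S-S_0\|+nG$ is subharmonic off $z_1$ and is bounded above near
$z_1$. Its upper limit at each boundary point is at most $\log2$. Now
apply the maximum principle.
\end{proof}

\begin{remark} \label{R:genus}
{\em When $\cR$ has positive genus we have not determined
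$d_{\cR}(N,n)$ exactly. For infinitely many $n$, Theorem \ref{T:main}
places it between $N(n+g-1)$ and $N(n+g)$. For small $n$ it can be less
than $N(n+g)$, since Gabard \cite{Gabard} improved the bound $2p+k$ of
Ahlfors to $p+k$ in the case $N=n=1$. We do not know whether
$d_{\cR}(N,n)=N(n+g-1)$ for all large $n$ when $p>0$.}
\end{remark}

\subsection{Quadrature and dilation on algebraic curves} \label{S:alg}

Let $V\subset\C^q$ be an irreducible algebraic curve of degree $e$ which
is defined over $\R$. We assume that $V_{\R}=V\cap\R^q$ is nonempty and
compact, and that it consists of nonsingular points of $V$.

\begin{theorem} \label{T:gauss}
Let $\mu$ be a positive $N\times N$ matrix measure on $V_{\R}$, and let
$d\ge1$. Then the following hold:
\begin{enumerate}
\item There are an integer $r\le N(de+1)$, points
$x_1,\dots,x_r\in V_{\R}$ and vectors $v_1,\dots,v_r\in\C^N$ such that
$$
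\int P\,d\mu=\sum_{j=1}^rP(x_j)\,v_jv_j^*
$$
for every polynomial $P$ of degree at most $2d$.
\item If $\mu(V_{\R})=I$, then there are an isometry
$J\colon\C^N\to\C^r$ and a commuting tuple $A=(A_1,\dots,A_q)$ of
Hermitian $r\times r$ matrices, with joint spectrum in $V_{\R}$, such
that $\int P\,d\mu=J^*P(A)J$ for the same polynomials $P$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X$ be the normalization of the projective closure of $V$, and let
$\tau$ be induced by complex conjugation. Let $H$ be the divisor on $X$
cut out by the hyperplane at infinity, so that $\deg H=e$. Since $V_{\R}$
is bounded, the support of $H$ does not meet $X_{\R}$. Since $V_{\R}$
consists of nonsingular points, $X_{\R}$ is identified with $V_{\R}$.
Polynomials of degree at most $2d$ pull back to elements of $\cL(2dH)$.
To get (1), apply Theorem \ref{T:quadrature}(2) with $K=X_{\R}$ and
$\Delta=2dH$, and write each mass as a sum of matrices of rank one.

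For (2), let $J$ be the matrix with rows $v_j^*$. Let $A_i$ be the
diagonal matrix formed from the $i$-th coordinates of $x_1,\dots,x_r$.
\end{proof}

The bound is attained on the unit circle, where $e=2$. Indeed, for
Lebesgue measure times $I$, the block Toeplitz matrix formed from the
moments of degree at most $2d$ has rank $N(2d+1)$, while each term
$v_jv_j^*\delta_{x_j}$ contributes at most one to that rank. For dilations
with spectrum on such a curve, part (2) replaces the quadratic dependence
on $N$ in \cite{HL} by a linear one.

\begin{remark} \label{R:plane}
{\em It is essential that the support be one-dimensional. Let
$N=2s-1$ with $s\ge2$, let $\Sigma=\{1,\dots,s\}^2\subset\R^2$, and put
$$
v(x,y)=(1,x,\dots,x^{s-1},y,\dots,y^{s-1})^{\top},\qquad
\mu=\sum_{(x,y)\in\Sigma}v(x,y)v(x,y)^*\,\delta_{(x,y)}.
$$
On $\Sigma$ we have the relations $x\cdot x^i=x^{i+1}$ for $i<s-1$, and
$x\cdot x^{s-1}$ is a fixed linear combination of $1,x,\dots,x^{s-1}$.
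The same holds for $y$. These $2s$ relations among the entries of $v$
define a $2s\times N$ matrix $L(x,y)$ with entries of degree at most one.
The kernel of $L(x,y)$ is spanned by $v(x,y)$ on $\Sigma$, and it is zero
elsewhere.

Let $\nu$ be a positive matrix measure on $\R^2$ with the same moments as
$\mu$ up to degree two. Then $\int\tr(L^*L\,d\nu)=0$, so
$\nu=\sum_\Sigma w(x,y)\,vv^*\delta_{(x,y)}$ for some weights $w$. Among
the entries of the total mass of $\nu$ are all the sums
$\sum_\Sigma w(x,y)x^ay^b$ with $0\le a,b<s$, and these determine $w$.
Hence $\nu=\mu$, and $s^2=(N+1)^2/4$ atoms are needed.}
\end{remark}

\end{document}
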